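\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\distto}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\adj}{adj}

\title{Limit theorems for the outliers of non-backtracking matrices of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

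\begin{document}
\maketitle

\begin{abstract}
We consider a random graph on $n$ vertices with independent edges, bounded expected degrees, and a mean matrix $P$ of bounded rank and norm $\rho>1$. An eigenvalue $\mu$ of $P$ with $|\mu|>\sqrt\rho$ gives rise to an outlier near $\mu$ in the spectrum of the non-backtracking matrix. We prove a central limit theorem for these outliers, on the scale $n^{-1/2}$ and with an explicit covariance. With the appropriate normalization, the theorem remains valid when $|\mu|$ is within $n^{-c}$ of the Kesten--Stigum threshold $\sqrt\rho$, for a constant $c>0$. We also confine the rest of the spectrum to a disc of radius $\sqrt\rho+O(n^{-c})$. As an application, we obtain $\sqrt n$-consistent and asymptotically normal estimators for the sparse symmetric block model with two communities, everywhere above the threshold.
\end{abstract}

\section{Introduction}

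The \emph{non-backtracking matrix} $B$ of a finite graph is indexed by the oriented edges, and is given by
$$B_{(u,v),(x,y)}=\one_{\{v=x,\ y\ne u\}}.$$
In a random graph of bounded average degree, the largest eigenvalues of the adjacency matrix are created by vertices of high degree \cite{KrSu}, and they say little about the parameters of the model. Krzakala et al.\ \cite{redemption} proposed to use $B$ instead. They conjectured that its spectrum reveals the communities of a stochastic block model down to the threshold predicted in \cite{DKMZ}. For two communities, this threshold was established in \cite{Mas,MNS15,MNS18}.

The first order behavior of the spectrum is known. Let $P$ be the matrix of edge probabilities and let $\rho$ be its largest eigenvalue. Bordenave, Lelarge and Massouli\'e \cite{BLM} proved, for block models with constant expected degree, that every eigenvalue $\mu$ of $P$ with $|\mu|>\sqrt\rho$ produces an eigenvalue $\mu+o(1)$ of $B$, and that the other eigenvalues of $B$ have modulus at most $\sqrt\rho+o(1)$. Extensions to more general models are given in \cite{GLM,SM}, and related non-symmetric matrices are treated in \cite{BCN}. The quantitative results of \cite{SM,BCN} bound the error in an outlier by a small negative power of $n$, with an exponent that tends to zero at the threshold. This leaves the problem of finding the true size of the error and its limit law.

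For denser graphs the corresponding problem concerns the adjacency matrix, and the answer is Gaussian. This goes back to F\"uredi and Koml\'os \cite{FK}; see \cite{EKYY,CCH} for degrees that grow at least like a power of $\log n$. For bounded degrees we know of no limit law, and of no bound of order $n^{-1/2}$, for an outlier of $B$, even for the Perron eigenvalue of an Erd\H os--R\'enyi graph.

The problem has a statistical side. In the symmetric block model with two communities, the local limit of the graph depends only on the average degree. Counts of small trees, as used in \cite{BCL}, therefore do not identify the second parameter. It can be estimated consistently from short cycles \cite{MNS15} or from the spectrum \cite{BLM}, but these results do not provide the parametric rate or confidence intervals.

\textbf{Our contribution.} Theorem~\ref{thm:main} determines the fluctuations of the outliers for graphs with a mean matrix of bounded rank. Expected degrees need not be constant, and multiple eigenvalues are allowed. For a simple eigenvalue $\mu$ with unit eigenvector $\varphi$, the outlier is asymptotically normal with mean $\mu$ and variance
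$$2\mu^2\sum_{j\ge1}\mu^{-2j}\langle\varphi^2,P^j\varphi^2\rangle ,$$
where $\varphi^2$ is the entrywise square. The theorem covers a window of polynomial width at the threshold, and it replaces the $o(1)$ in the bound on the bulk by $O(n^{-c})$. To the best of our knowledge, these two statements are also new.

The guiding idea comes from the work of Kolesko and Sava-Huss \cite{KSH} on multitype Galton--Watson processes, which builds on \cite{KS,IKM}. They recenter a count over the tree as a sum of centered contributions of the individuals, each transported by a power of the mean matrix. For an eigenvalue outside the circle of radius $\sqrt\rho$, the contributions of all later generations are square summable. A martingale that reveals one individual at a time then gives the Gaussian limit. We carry this scheme over to the edges of a finite graph. The relative error of an outlier turns out to be a sum of centered path weights, in which a path of length $j$ is discounted by $\mu^{-j}$, and we prove its asymptotic normality by revealing one edge at a time.

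No theorem on branching processes applies directly, because the relevant paths are long enough to meet the cycles of the graph. We deal with cycles by writing a resolvent as a quotient of two determinants and truncating both at a high order. In a determinant each edge is used at most twice, so rare dense subgraphs do not spoil second moments. Second moments of determinants were used to bound spectral radii by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, and for sparse directed graphs by Coste \cite{Coste}. The weighted Ihara--Bass matrix that we use appears in \cite{WF}, and with centered weights in \cite{FM}. Our expansion of its determinant is of the same type as the loop series of \cite{CC}. Sums over self-avoiding paths were used for block models in \cite{Mas,HS}. The reduction of outliers to a determinant of bounded size is standard; see \cite{Tao}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} describes the model and the tools that we quote. In Section~\ref{sec:main} we define the centered path sums and state Theorem~\ref{thm:main}. Section~\ref{sec:aux} contains the determinant expansions, the moment bounds and the central limit theorem for path sums. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and apply it to Erd\H os--R\'enyi graphs and to the block model with two communities.

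\section{Preliminaries}\label{sec:prelim}

\textbf{Conventions and notations.} Vectors are columns, $\one$ is the vector of ones, and $\varphi\psi$ is the entrywise product of $\varphi$ and $\psi$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. Eigenvalues and zeros are counted with algebraic multiplicity. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. For a power series $f$ in the variable $t$, we let $f^{\le m}$ be the sum of its terms of degree at most $m$.

Unless stated otherwise, edges, paths and cycles are those of the complete graph on $\{1,\dots,n\}$. A \emph{path} is oriented and self-avoiding, it may consist of one vertex, and $|\gamma|$ is its number of edges. A cycle has at least three edges. The \emph{excess} $\chi(U)$ of a graph $U$ is its number of edges minus its number of vertices.

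\subsection{Sparse random graphs}

Let $P=P_n$ be a symmetric $n\times n$ matrix. The random graph $G$ contains each edge $e=\{u,v\}$, $u\ne v$, independently with probability $P_e=P_{uv}$. We denote by $A$, $\mathrm{Deg}$ and $B$ its adjacency matrix, its diagonal matrix of degrees and its non-backtracking matrix.

\paragraph{Assumptions.} There are constants $r\in\mathbb N$, $K>1$ and $\rho_0>1$ such that the following hold for all large $n$.
\begin{enumerate}[(P1)]
\item $0\le P_{uv}\le K/n$ for all $u,v$.
\item $P=\sum_{k=1}^r\mu_k\varphi_k\varphi_k^\top$, where the $\varphi_k\in\R^n$ are orthonormal and $\|\varphi_k\|_\infty\le K/\sqrt n$.
\item $\rho:=\|P\|\ge\rho_0$.
\end{enumerate}
These assumptions cover supercritical block models with a fixed number of blocks of linear size. The quantities $\mu_k$, $\varphi_k$ and $\rho$ may depend on $n$. Constants denoted by $C$, $L$ or $O(\cdot)$ depend only on $r,K,\rho_0$, unless stated otherwise. We put
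$$\Phi=(\varphi_1,\dots,\varphi_r),\qquad \Lambda=\operatorname{diag}(\mu_1,\dots,\mu_r),\qquad \tau=\rho^{-1/2}.$$
Then $P=\Phi\Lambda\Phi^\top$, $\rho\le K$ and $\tau\le\rho_0^{-1/2}<1$. The columns of $P$ have norm at most $K/\sqrt n$, and therefore
\begin{equation}\label{eq:powers}
(P^j)_{uv}\le K^2\rho^j/n\qquad\text{for all }j\ge1\text{ and all }u,v.
\end{equation}

\textbf{The Ihara--Bass formula.} If $G$ has $e(G)$ edges, then for $|t|<1$ we have \cite{Bass}
\begin{equation}\label{eq:ihara}
\det(I-tB)=(1-t^2)^{e(G)}\det H_0(t),\qquad H_0(t):=I+\frac{t^2\,\mathrm{Deg}-tA}{1-t^2}.
\end{equation}

\subsection{Two standard tools}

We use the following form of the martingale central limit theorem \cite[Theorem 2.3]{McL}. If $(d_{n,i})_i$ is a martingale difference sequence for each $n$, and if
\begin{equation}\label{eq:mcleish}
\E\max_i d_{n,i}^2\to0\qquad\text{and}\qquad\sum_i d_{n,i}^2\to1\ \text{ in probability},
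\end{equation}
then $\sum_i d_{n,i}\distto\cN(0,1)$. We also need a matrix version of Rouch\'e's theorem.

\begin{lemma}\label{lem:rouche}
Let $\Sigma$ be a real symmetric matrix, and let $\mathcal E$ be an analytic matrix function on an open set $\mathcal O\subset\C$, with $\|\mathcal E\|<\eta$. Let $\mathcal D$ be the union of the open discs of radius $\eta$ around the eigenvalues of $\Sigma$. Then all zeros of $\det(zI-\Sigma-\mathcal E(z))$ lie in $\mathcal D$. Each component of $\mathcal D$ whose closure lies in $\mathcal O$ contains as many zeros as eigenvalues of $\Sigma$.
\end{lemma}

\begin{proof}
For $z\notin\mathcal D$ we have $\|(zI-\Sigma)^{-1}\|\le1/\eta$. Hence $zI-\Sigma-s\mathcal E(z)$ is invertible for all $s\in[0,1]$ and $z\in\mathcal O\setminus\mathcal D$. By the argument principle, the number of zeros of its determinant in such a component does not depend on $s$.
\end{proof}

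\section{Outliers and centered path sums}\label{sec:main}

The \emph{centered weight} of an edge is $w_e=A_e-P_e$. These variables are independent, and
\begin{equation}\label{eq:moments}
|w_e|\le1,\qquad \E w_e=0,\qquad \E w_e^2=P_e(1-P_e),\qquad \E|w_e|^j\le P_e\quad(j\ge2).
\end{equation}
For a path or a cycle $\gamma$ we write $w^\gamma=\prod_{e\in\gamma}w_e$.

\begin{definition}
Let $m\ge2$ be an integer. The \emph{centered path sum} is the symmetric $n\times n$ matrix $Y(t)$ with entries
$$Y_{xy}(t)=\sum_{\substack{\gamma:\,x\to y\\ 1\le|\gamma|\le m}}t^{|\gamma|}w^\gamma ,$$
where the sum runs over paths from $x$ to $y$. For real $\mu\ne0$ we define the real symmetric $r\times r$ matrix
$$\Xi^\mu=\mu\,\Phi^\top Y(1/\mu)\Phi .$$
\end{definition}

For $|\mu|,|\mu'|>\sqrt\rho$, put $M=P(\mu\mu'I-P)^{-1}=\sum_{j\ge1}(\mu\mu')^{-j}P^j$ and
\begin{equation}\label{eq:gamma}
\Gamma(\mu,k,l;\mu',k',l')=\mu\mu'\Big(\langle\varphi_k\varphi_{k'},M\,\varphi_l\varphi_{l'}\rangle+\langle\varphi_k\varphi_{l'},M\,\varphi_l\varphi_{k'}\rangle\Big).
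\end{equation}
In particular, for $|\mu_k|>\sqrt\rho$ we set
\begin{equation}\label{eq:sigma}
\sigma_k^2=\Gamma(\mu_k,k,k;\mu_k,k,k)=2\mu_k^2\,\big\langle\varphi_k^2,\,P(\mu_k^2I-P)^{-1}\varphi_k^2\big\rangle .
\end{equation}
For $J\subset\{1,\dots,r\}$, a subscript $J$ denotes the principal submatrix indexed by $J$. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume (P1)--(P3). There is a constant $c=c(r,K,\rho_0)>0$ such that the following hold with $\eps=n^{-c}$ and $m=\lceil\eps^{-2}\rceil$.
\begin{enumerate}[i)]
\item Let $R=R_n>(1+\eps)\sqrt\rho$ be at distance at least $n^{-2/5}$ from every $|\mu_k|$. With high probability, the eigenvalues of $B$ of modulus at least $R$ can be listed as $(\lambda_k)_{k:\,|\mu_k|>R}$, with $|\lambda_k-\mu_k|\le n^{-2/5}$.
\item Suppose that $|\mu_k|\ge(1+2\eps)\sqrt\rho$ and that $|\mu_k-\mu_l|\ge\eps$ for all $l\ne k$. With high probability, $B$ has exactly one eigenvalue $\lambda_k$ in the disc $|z-\mu_k|\le\eps/2$, and it is real. Moreover,
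$$\frac{\lambda_k-\mu_k}{\sigma_k}\distto\cN(0,1),\qquad\text{as }n\to\infty .$$
\item More generally, let $\mu=\mu(n)$ be real with $|\mu|\ge(1+2\eps)\sqrt\rho$, and let $J\ne\emptyset$ be such that
$$|\mu_k-\mu|\le n^{-1/3}\ \text{ for }k\in J,\qquad|\mu_k-\mu|\ge\eps\ \text{ for }k\notin J.$$
With high probability, $B$ has exactly $|J|$ eigenvalues in the disc $|z-\mu|\le\eps/2$. They can be matched with the eigenvalues of $\Lambda_J+\Xi^\mu_J$ with errors at most $n^{-2/3}$. For finitely many such $\mu$, the entries $\sqrt n\,\Xi^\mu_{kl}$ converge jointly to a centered Gaussian vector with covariances $\lim n\Gamma$, whenever these limits exist.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:lower}
An admissible radius $R\le(1+2\eps)\sqrt\rho$ in i) always exists for large $n$. In ii), all terms of the series for $\sigma_k^2$ are nonnegative. Keeping the first one and using the Cauchy--Schwarz inequality, we get
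$$\sigma_k^2\ge2\sum_{u,v}P_{uv}\varphi_k(u)^2\varphi_k(v)^2\ge\frac{2\mu_k^2}{\langle\one,P\one\rangle}\ge\frac{2\mu_k^2}{n\rho}\ge\frac2n .$$
Also $\sigma_k^2\le C/(n(\mu_k^2-\rho))$. Thus the fluctuations have exact order $n^{-1/2}$ when $\mu_k^2-\rho$ stays bounded away from zero.
\end{remark}

\begin{remark}
The following interpretation is not used in the proofs. Explore $G$ from a typical vertex $x$, and let $X_j$ be the sum of $\varphi_k$ over generation $j$. To leading order, the coefficient of $t^j$ in $(Y(t)\varphi_k)(x)$ is the innovation $X_j-\mu_kX_{j-1}$. So $(Y(1/\mu_k)\varphi_k)(x)$ plays the role of the Kesten--Stigum martingale limit minus its initial value, expanded in centered terms as in \cite{KSH}. Part iii) says that $\lambda_k/\mu_k-1$ is a weighted average of these quantities over all roots.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Throughout this section we assume (P1)--(P3). For $|t|<1$, let $H(t)$ be the analogue of $H_0(t)$ for the centered weights, that is, the symmetric matrix with entries
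$$H_{uv}=-\frac{tw_{uv}}{1-t^2w_{uv}^2}\quad(u\ne v),\qquad H_{uu}=1+\sum_{v\ne u}\frac{t^2w_{uv}^2}{1-t^2w_{uv}^2}.$$
We proceed in four steps:
\begin{enumerate}[i)]
\item expansion of the determinant and the adjugate of $H$ over subgraphs;
\item moment bounds for the truncated expansions;
\item a central limit theorem for the centered path sums;
\item approximation of $H^{-1}$ by $I+Y$.
\end{enumerate}

\subsection{Expansion over subgraphs}

A \emph{closed configuration} is a pair $\omega=(\cC,F)$, where $\cC$ is a set of vertex-disjoint oriented cycles and $F$ is a set of edges not used by $\cC$. An \emph{open configuration} from $x$ to $y$ is a triple $\omega=(\gamma,\cC,F)$. Here $\gamma$ is a path from $x$ to $y$, $\cC$ is a set of vertex-disjoint oriented cycles that avoid the vertices of $\gamma$, and $F$ is a set of edges used by neither $\gamma$ nor $\cC$. In both cases, with $\gamma$ omitted in the closed case, we define
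$$w^\omega=\prod_{e\in\gamma\cup\cC}w_e\prod_{e\in F}w_e^2,\qquad
\kappa(\omega)=(-1)^{\#\cC+|F|}\prod_{v\notin\gamma\cup\cC}\big(1-\deg_F(v)\big).$$
Here $\#\cC$ is the number of cycles, and $\deg_F(v)$ is the number of edges of $F$ at $v$. The \emph{length} $|\omega|$ is the degree of the monomial $w^\omega$. Put
$$D(t)=\det H(t)\prod_e(1-t^2w_e^2),\qquad N(t)=\adj H(t)\prod_e(1-t^2w_e^2),$$
so that $HN=DI$.

\begin{lemma}\label{lem:expansion}
We have
$$D(t)=\sum_{\omega\ \mathrm{closed}}\kappa(\omega)t^{|\omega|}w^\omega,\qquad N_{xy}(t)=\sum_{\omega\ \mathrm{open},\ x\to y}\kappa(\omega)t^{|\omega|}w^\omega .$$
\end{lemma}

\begin{proof}
Put $a_e=t^2w_e^2$ and $b_e=a_e/(1-a_e)$, and expand $\det H$ over permutations. Including its sign, a cycle of length at least three contributes $-\prod_e tw_e/(1-a_e)$. A transposition along $e$ contributes $-b_e-b_e^2$, and a fixed point $v$ contributes $1+\sum_{e\ni v}b_e$.

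Fix the set $\cC$ of cycles of length at least three, and let $V'$ be the set of the other vertices. When we multiply out, each vertex of $V'$ selects either nothing or one incident edge. We regard a transposition as a selection of the same edge by both endpoints. An edge selected by one endpoint has weight $b_e$. An edge selected by both has total weight $b_e^2-b_e-b_e^2=-b_e$.

Now multiply by $\prod_e(1-a_e)$. This clears the denominators on $\cC$. An edge outside $\cC$ that is selected by $0$, $1$ or $2$ endpoints gets the weight $1-a_e$, $a_e$ or $-a_e$, respectively. Multiply out again, and let $F$ be the set of edges that contribute a factor $a_e$. Then $F$ contains all selected edges, and an edge of $F$ selected by $j$ endpoints has the sign $-(-1)^j$. For fixed $F$, the sum of the signs over all selections is thus $(-1)^{|F|}\prod_{v\in V'}(1-\deg_F(v))$. This proves the first formula.

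For the second we use the cofactor identity
$$(\adj H)_{xy}=\sum_{\gamma:\,x\to y}\ \prod_{\{u,v\}\in\gamma}(-H_{uv})\ \det H^{(\gamma)},$$
where $H^{(\gamma)}$ is $H$ without the rows and columns of the vertices of $\gamma$. We then repeat the computation with these vertices removed from $V'$.
\end{proof}

The configurations carried by a single cycle $\gamma$ add up to $(1-t^{|\gamma|}w^\gamma)^2$. This suggests an approximate reciprocal of $D$. A \emph{cycle system} $\zeta$ is a set of vertex-disjoint unoriented cycles $\gamma$ with multiplicities $j_\gamma\ge1$. We put
$$w^\zeta=\prod_{\gamma\in\zeta}(w^\gamma)^{j_\gamma},\qquad\kappa(\zeta)=\prod_{\gamma\in\zeta}(j_\gamma+1),\qquad Z(t)=\sum_\zeta\kappa(\zeta)t^{|\zeta|}w^\zeta ,$$
where $|\zeta|$ is the degree of $w^\zeta$, and the empty system contributes $1$. Finally, we define the remainder
\begin{equation}\label{eq:Q}
Q=\big(N-D\,(I+Y)\big)^{\le m}.
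\end{equation}

\subsection{Moment bounds}

A \emph{piece} is a path, a closed or open configuration, or a cycle system, of length at most $m$ and with nonzero coefficient $\kappa$. Paths have coefficient one. The \emph{support} of a piece is the graph formed by the edges that it uses, together with the ends of its path if it has one. Because of the factors $1-\deg_F(v)$, every vertex of the support other than these ends has degree at least two.

A \emph{list} $\cL$ is a sequence of at most four pieces. Its coefficient $\kappa(\cL)$ and monomial $w^\cL$ are the products of those of the pieces. Its length $|\cL|$ is the sum of their lengths, and $U(\cL)$ is the union of their supports. We call $\cL$ \emph{doubled} if every edge of $U(\cL)$ has exponent at least two in $w^\cL$. By \eqref{eq:moments},
\begin{equation}\label{eq:doubled}
|\E w^\cL|\le\one_{\{\cL\text{ is doubled}\}}\prod_{e\in U(\cL)}P_e .
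\end{equation}

\begin{lemma}\label{lem:count}
There is a constant $C_1$ such that, if $m\ge2$, $m^{C_1}\le n$ and $h\in\{-1,0,1\}$, then
$$\sum_{\substack{\cL\ \mathrm{doubled}\\ \chi(U(\cL))\ge h}}|\kappa(\cL)|\,\tau^{|\cL|}\prod_{e\in U(\cL)}P_e\le m^{C_1}n^{-h}.$$
\end{lemma}

\begin{proof}
We may fix the number of pieces and the kind of each of them, since there are boundedly many choices. We regard the ends of the paths as an ordered family of at most eight \emph{marks} on $U=U(\cL)$. The graph $U$ has at most $4m$ edges, and its unmarked vertices have degree at least two.

Call a vertex \emph{special} if it is marked or has degree at least three. A component without special vertices is a cycle, which we call \emph{bare}. The other components split into \emph{chains}, which join two special vertices, possibly equal, through non-special vertices. Let $s$, $b$ and $o$ be the numbers of special vertices, chains and bare cycles. Then $b-s=\chi:=\chi(U)$. The degrees of the special vertices add up to $2b$, so $2b\ge3(s-8)$. Hence
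\begin{equation}\label{eq:chains}
b\le3\chi+24,\qquad s\le4m+8 .
\end{equation}

\emph{Step 1: the lists with a given marked graph.} We claim that
\begin{equation}\label{eq:step1}
\sum_{\cL\text{ doubled, with marked graph }U}|\kappa(\cL)|\,\tau^{|\cL|}\le m^{Lb}L^{o}\rho^{-e(U)}
\end{equation}
for a constant $L$, where $e(U)$ is the number of edges of $U$.

At a non-special vertex, each piece treats the two incident edges in the same way. This is clear for paths and cycles. For the set $F$ of a configuration, note that a non-special vertex on $\gamma\cup\cC$ has $\deg_F=0$, while at any other non-special vertex $\deg_F=1$ would make the coefficient vanish.

Outside the bare cycles, a piece is therefore determined by its status on each chain. The chain is unused, or on the path, or on an oriented cycle in one of two directions, or in $F$, or in a cycle system with some multiplicity. This gives at most $(m+5)^b$ possibilities. The corresponding part of the coefficient has modulus at most $\prod_{v\text{ special}}2^{\deg_U(v)}=4^b$ for a configuration, and at most $(m+1)^b$ for a cycle system. Since $\cL$ is doubled, each edge carries a factor at most $\tau^2=\rho^{-1}$.

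On a bare cycle $\gamma$, the $i$-th piece has a monomial $(w^\gamma)^{j_i}$ with $j_i\ge0$. The moduli of the coefficients that produce a given $j_i$ add up to at most $j_i+1$. The contribution of $\gamma$ is thus at most
$$\sum_{j_1+\dots+j_4\ge2}\ \prod_{i=1}^4(j_i+1)\tau^{|\gamma|j_i}\le L\tau^{2|\gamma|},$$
because $\tau\le\rho_0^{-1/2}<1$. This proves \eqref{eq:step1}.

\emph{Step 2: the sum over marked graphs.} It remains to sum $m^{Lb}L^o\prod_{e\in U}(P_e/\rho)$. By \eqref{eq:powers}, the sum of $\prod_e(P_e/\rho)$ over all cycles of length $j$ is at most $K^2/j$. So the sum over all sets of bare cycles contributes at most
$$\exp\Big(LK^2\sum_{j\le4m}1/j\Big)\le m^C .$$
Now fix $s$ and $b$. There are at most $n^s$ choices for the special vertices, $(s+1)^8$ choices for the marks, and $s^2$ choices for the ends of each chain. By \eqref{eq:powers}, the sum over the length and the interior vertices of a chain is at most $4mK^2/n$. By \eqref{eq:chains}, the total for given $s$ and $b$ is at most
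$$n^{s-b}m^{C(b+1)}\le n^{-\chi}m^{C(3\chi+25)} .$$
We sum over $s\le4m+8$ and then over $\chi\ge h$. The last sum is geometric with ratio $m^{3C}/n$, which is at most $1/2$ if $C_1$ is large enough.
\end{proof}

\begin{proposition}\label{prop:moments}
There is a constant $C_2$ such that, if $m\ge2$, $m^{C_2}\le n$ and $|t|=\tau$, then
\begin{gather}
\E|D^{\le m}|^2+\E|Z^{\le m}|^2\le m^{C_2},\qquad \E\big|(DZ)^{\le m}-1\big|^2\le m^{C_2}/n,\label{eq:mD}\\
\E\|Q\|_F^2\le m^{C_2},\qquad\E\|\Phi^\top Q\Phi\|_F^2\le m^{C_2}/n^2,\label{eq:mQ}\\
\E\|Y\|_F^2\le m^{C_2}n,\qquad\E\|Y\Phi\|_F^2\le m^{C_2},\qquad\E\|\Phi^\top Y\Phi\|_F^2\le m^{C_2}/n.\label{eq:mY}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{eq:mD} and \eqref{eq:mQ} we expand the squares into lists, and apply \eqref{eq:doubled} and Lemma~\ref{lem:count}. Only the excess has to be checked.

Closed configurations and cycle systems have supports of minimal degree at least two. So $h=0$ gives the first bound in \eqref{eq:mD}.

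The terms of $DZ$ are pairs $(\omega,\zeta)$. Consider those for which the union of the two supports is a vertex-disjoint union of cycles. Their sum factorizes over these cycles. Since $(1-x)^2\sum_{j\ge0}(j+1)x^j=1$, they cancel in each degree, except for the constant term $1$. Every other pair has a vertex of degree at least three. A union of two such pairs has excess at least one, and $h=1$ gives the second bound in \eqref{eq:mD}.

The terms of $(D(I+Y))_{xy}$ are pairs $(\gamma,\omega)$, where $\gamma$ is a path from $x$ to $y$, possibly of length zero, and $\omega=(\cC,F)$ is closed. If $\gamma$ avoids the support of $\omega$, this term cancels against the open configuration $(\gamma,\cC,F)$ in $N_{xy}$. Two kinds of terms remain in $Q_{xy}$:
\begin{enumerate}[a)]
\item pairs $(\gamma,\omega)$ in which $\gamma$ meets the support of $\omega$;
\item open configurations in which an edge of $F$ has an endpoint on $\gamma$.
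\end{enumerate}
In both cases every component of the support contains a cycle. In case a), this holds because it holds for $\omega$. In case b), only $x$ and $y$ can have degree less than two. A tree component would therefore coincide with $\gamma$, whereas the component of $\gamma$ contains an edge of $F$. A union of two such supports has excess at least zero, and so
$$\sum_{x,y,x',y'}\big|\E\,Q_{xy}\overline{Q_{x'y'}}\big|\le m^{C_1}.$$
Together with (P2), this gives \eqref{eq:mQ}.

Finally, $\E w^\gamma w^{\gamma'}=0$ for paths of positive length, unless $\gamma'$ is $\gamma$ or its reverse. Thus $Y_{xy}$ and $Y_{x'y'}$ are orthogonal unless $\{x,y\}=\{x',y'\}$. Moreover $\E|Y_{xy}|^2\le K^2m/n$ by \eqref{eq:powers}. These two facts and (P2) give \eqref{eq:mY}.
\end{proof}

\paragraph{Choice of the exponent.} From now on $\theta=n^{1/50}$, $\eps=n^{-c}$ and $m=\lceil\eps^{-2}\rceil$. We fix $c>0$ so small that
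$$m^{C_1+C_2+3}\le\theta\qquad\text{for all large }n .$$
In particular $\eps^{-1}\le\theta$. Also $(1+\eps)^{-m}\le\exp(-n^c/2)$, which is smaller than every power of $1/n$.

\subsection{Central limit theorem for centered path sums}

\begin{theorem}\label{thm:clt}
Let $\xi=(\xi_1,\dots,\xi_q)$ consist of a fixed number of entries $\Xi^\mu_{kl}$, where $\mu,k,l$ may vary from entry to entry and $(1+2\eps)\sqrt\rho\le|\mu|\le K+1$. Let $\Gamma$ be the corresponding $q\times q$ matrix given by \eqref{eq:gamma}. Then $\xi$ is centered, and its covariance matrix is $\Gamma+O(\theta/n^2)$ entrywise. If $(u_n)$ is a bounded sequence in $\R^q$ with $\liminf n\,u_n^\top\Gamma u_n>0$, then
$$\frac{u_n^\top\xi}{(u_n^\top\Gamma u_n)^{1/2}}\distto\cN(0,1).$$
\end{theorem}

\begin{proof}
By the orthogonality of the monomials $w^\gamma$, the covariance of $\Xi^\mu_{kl}$ and $\Xi^{\mu'}_{k'l'}$ equals
$$\mu\mu'\sum_{j=1}^m(\mu\mu')^{-j}\sum_{x,y}\varphi_k(x)\varphi_l(y)\big(\varphi_{k'}(x)\varphi_{l'}(y)+\varphi_{k'}(y)\varphi_{l'}(x)\big)\sum_{\substack{\gamma:\,x\to y\\|\gamma|=j}}\prod_{e\in\gamma}P_e(1-P_e).$$
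We replace the last sum by $(P^j)_{xy}$, which is at least as large, and bound the total error over $x$ and $y$. Dropping the factors $1-P_e$ costs at most $(jK/n)\langle\one,P^j\one\rangle\le jK\rho^j$. By \eqref{eq:powers}, the walks that visit some vertex twice have total weight at most
$$\sum_{0\le i<i'\le j}\ \sum_v(P^i\one)_v\,(P^{i'-i})_{vv}\,(P^{j-i'}\one)_v\le j^2K^2\rho^j .$$
Since $|\mu\mu'|\ge\rho$, (P2) shows that the covariance changes by $O(m^3/n^2)$. Since $|\mu\mu'|\ge(1+\eps)\rho$, adding the terms with $j>m$ changes it by less than any power of $1/n$. This proves the covariance formula.

In the rest of the proof, constants may also depend on $q$ and $\sup_n\|u_n\|$. Write
$$X=u_n^\top\xi=\sum_{1\le|\gamma|\le m}f(\gamma)w^\gamma,\qquad |f(\gamma)|\le Cn^{-1}\tau^{|\gamma|},$$
with deterministic $f$. Order the edges arbitrarily, and let $d_e$ be the part of this sum coming from the paths whose largest edge is $e$. Then $d_e$ is $w_e$ times a function of the earlier weights. So $(d_e)$ is a martingale difference sequence, with $\sum_ed_e=X$ and $\E\sum_ed_e^2=\E X^2$. We claim that
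\begin{equation}\label{eq:fourth}
\sum_e\E d_e^4+\Var\Big(\sum_ed_e^2\Big)\le Cm^{C_1}n^{-3}.
\end{equation}

Both terms expand into lists $(\gamma_1,\dots,\gamma_4)$ of four paths. In the first term the four paths share an edge, so their union $U$ is connected. In the second term, $\gamma_1$ and $\gamma_2$ share an edge, as do $\gamma_3$ and $\gamma_4$, and the list enters through
$$\Cov\big(w^{\gamma_1}w^{\gamma_2},\,w^{\gamma_3}w^{\gamma_4}\big).$$
This covariance vanishes unless the two pairs have a common edge and the list is doubled. In that case $U$ is again connected, and the covariance has modulus at most $2\prod_{e\in U}P_e$. A connected graph has excess at least $-1$. Lemma~\ref{lem:count} with $h=-1$ and the bound on $f$ now give \eqref{eq:fourth}.

By assumption and the covariance formula, $\E X^2\sim u_n^\top\Gamma u_n$ and $\liminf n\,\E X^2>0$. As $m^{C_1}/n\to0$, the bound \eqref{eq:fourth} shows that the differences $d_e/(\E X^2)^{1/2}$ satisfy \eqref{eq:mcleish}.
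\end{proof}

\subsection{From path sums to the inverse matrix}

For a polynomial $f$ of degree at most $m$ with values in a Euclidean space, the Cauchy--Schwarz inequality and Parseval's identity give
$$\sup_{|t|\le\tau}\|f(t)\|^2\le\frac{m+1}{2\pi}\int_0^{2\pi}\|f(\tau e^{is})\|^2\,ds .$$
By Proposition~\ref{prop:moments}, Markov's inequality and the choice of $c$, the following bounds hold with high probability, simultaneously for all $|t|\le\tau$:
\begin{equation}\label{eq:good}
\begin{gathered}
|D^{\le m}|\le\theta,\qquad|Z^{\le m}|\le\theta,\qquad|(DZ)^{\le m}-1|\le\theta n^{-1/2},\\
\|Q\|\le\theta,\qquad\|\Phi^\top Q\Phi\|\le\theta n^{-1},\\
\|Y\|\le\theta n^{1/2},\qquad\|Y\Phi\|\le\theta,\qquad\|\Phi^\top Y\Phi\|\le\theta n^{-1/2}.
\end{gathered}
\end{equation}
Let $\Omega_n$ be the event that \eqref{eq:good} holds and that all degrees of $G$ are at most $\theta$. The probability that some degree is at least $j$ is at most $nK^j/j!$. So $\Omega_n$ holds with high probability.

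\begin{proposition}\label{prop:inverse}
On $\Omega_n$, for large $n$ and all $|t|\le\tau/(1+\eps)$, the matrix $H(t)$ is invertible, and uniformly in such $t$,
$$\|H^{-1}\|\le C\theta n^{1/2},\qquad\|H^{-1}\Phi\|\le C\theta^2,\qquad\Phi^\top H^{-1}\Phi=I+\Phi^\top Y\Phi+O(\theta^2/n).$$
\end{proposition}

\begin{proof}
Consider the two functions
$$D^{\le m}Z^{\le m}-(DZ)^{\le m}\qquad\text{and}\qquad H\big(D^{\le m}(I+Y)+Q\big)-D^{\le m}I .$$
Both are analytic in $|t|<1$ and vanish to order at least $m+1$ at zero. For the second function this follows from $HN=DI$ and \eqref{eq:Q}. On $|t|=\tau$ both are bounded by $n^2$, by \eqref{eq:good} and the deterministic bound $\|H\|\le Cn$. By the Schwarz lemma, for $|t|\le\tau/(1+\eps)$ both are bounded by $n^2(1+\eps)^{-m}\le n^{-11}$.

The first bound and \eqref{eq:good} give $|D^{\le m}Z^{\le m}|\ge1/2$, hence $|D^{\le m}|\ge1/(2\theta)$. Dividing the second bound by $D^{\le m}$, we obtain
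$$H\big(I+Y+Q/D^{\le m}\big)=I+O(n^{-10}).$$
The matrix in parentheses has norm at most $n$. Therefore $H$ is invertible and
$$H^{-1}=I+Y+Q/D^{\le m}+O(n^{-9}).$$
The three assertions now follow from \eqref{eq:good}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Up to a small error, $H_0$ is the sum of the centered matrix $H$ and the matrix $-tP$, whose rank is at most $r$. Proposition~\ref{prop:inverse} then turns the equation for the outliers into an $r\times r$ problem whose random part is $\Phi^\top Y\Phi$. In the next two subsections we work on $\Omega_n$, with $n$ large.

\subsection{Reduction to a determinant of size $r$}

Define the symmetric matrix $\Delta=\Delta(t)$ by
$$H_0=H+\Delta-tP .$$
The functions $g_1(w)=tw/(1-t^2w^2)$ and $g_2(w)=twg_1(w)$ are Lipschitz on $[-1,1]$, uniformly for $|t|\le\tau$. For $u\ne v$ we have
$$\Delta_{uv}=g_1(w_{uv})-g_1(A_{uv})+tP_{uv},\qquad\Delta_{uu}=tP_{uu}+\sum_{v\ne u}\big(g_2(A_{uv})-g_2(w_{uv})\big).$$
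If $\{u,v\}$ is an edge of $G$, then $\Delta_{uv}$ and the corresponding summand of $\Delta_{uu}$ are $O(1/n)$. Otherwise $w_{uv}=-P_{uv}$, and both are $O(1/n^2)$. The absolute row and column sums of $\Delta$ are thus $O(\theta/n)$, and so $\|\Delta\|\le C\theta/n$.

Let $|t|\le\tau/(1+\eps)$. By Proposition~\ref{prop:inverse}, $\|H^{-1}\Delta\|\le C\theta^2n^{-1/2}$, which tends to zero. Hence $H+\Delta$ is invertible, and
$$(H+\Delta)^{-1}=H^{-1}-H^{-1}\Delta\,(I+H^{-1}\Delta)^{-1}H^{-1}.$$
Since $H$ is symmetric, $\|\Phi^\top H^{-1}\|=\|H^{-1}\Phi\|\le C\theta^2$. The last term therefore contributes $O(\theta^5/n)=O(n^{-9/10})$ to $\Phi^\top(H+\Delta)^{-1}\Phi$. On the set $\mathcal O_0=\{|z|>(1+\eps)\sqrt\rho\}$, define the analytic function
$$S(z)=\Phi^\top(H+\Delta)^{-1}\Phi-I,\qquad t=1/z .$$
We have shown that, uniformly on $\mathcal O_0$,
\begin{equation}\label{eq:S}
S(z)=\Phi^\top Y(1/z)\Phi+O(n^{-9/10}),\qquad\|S(z)\|\le2\theta n^{-1/2}.
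\end{equation}
By \eqref{eq:ihara} and the identity $\det(I-XX')=\det(I-X'X)$,
$$\det(I-tB)=(1-t^2)^{e(G)}\,t^r\det(H+\Delta)\,\det T(z),\qquad T(z):=zI-\Lambda-\Lambda S(z).$$
So the eigenvalues of $B$ in $\mathcal O_0$ are exactly the zeros of $\det T$, with the same multiplicities.

\subsection{Location of the outliers}

Apply Lemma~\ref{lem:rouche} on $\mathcal O_0$, with $\Sigma=\Lambda$, $\mathcal E=\Lambda S$ and $\eta=3K\theta n^{-1/2}$. Each component of $\mathcal D$ has diameter at most $2r\eta=o(n^{-2/5})$. For $R$ as in part i), its closure lies either in $\{|z|>R\}$ or in $\{|z|<R\}$. This proves part i).

Let now $\mu$ and $J$ be as in part iii), and note that $|\mu|\le K+1$. The disc $|z-\mu|\le\eps/2$ lies in $\mathcal O_0$. Every zero of $\det T$ in this disc is within $\eta$ of some $\mu_k$, and necessarily $k\in J$. All these zeros therefore lie in
$$\mathcal O=\{|z-\mu|<3n^{-1/3}\}.$$
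On $\mathcal O$, the block of $T$ indexed by the complement of $J$ is invertible, and its inverse has norm at most $2/\eps\le2\theta$. The off-diagonal blocks are $O(\theta n^{-1/2})$. Taking the Schur complement, we see that $\det T$ has the same zeros in $\mathcal O$ as
$$\det\big(zI-\Lambda_J-\Xi^\mu_J-\mathcal E(z)\big),$$
where $\mathcal E$ is analytic and $\mathcal E(z)=\Lambda_JS_J(z)-\Xi_J^\mu+O(\theta^3/n)$.

The function $z\mapsto\Phi^\top Y(1/z)\Phi$ is analytic and bounded by $\theta n^{-1/2}$ on $|z|\ge\sqrt\rho$. The disc $\mathcal O$ is at distance at least $\eps$ from the circle $|z|=\sqrt\rho$. By Cauchy's estimate, the derivative of this function on $\mathcal O$ is at most $\theta^2n^{-1/2}$ in norm. Using \eqref{eq:S} and $\|\Lambda_J-\mu I\|\le n^{-1/3}$, we get
$$\|\mathcal E(z)\|\le C\big(\theta^2n^{-5/6}+n^{-9/10}+\theta^3n^{-1}\big)<n^{-3/4}\qquad\text{on }\mathcal O .$$
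The matrix $\Lambda_J+\Xi^\mu_J$ is real symmetric, and its eigenvalues are within $2n^{-1/3}$ of $\mu$. Lemma~\ref{lem:rouche} with $\eta=n^{-3/4}$ shows that there are exactly $|J|$ zeros. It matches them with these eigenvalues, with errors at most $2rn^{-3/4}\le n^{-2/3}$.

\subsubsection*{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Omega_n$ holds with high probability, we have proved i) and the matching in iii). Suppose that $n\Gamma$ converges, and consider a linear combination of the entries $\sqrt n\,\Xi^\mu_{kl}$. If its limiting variance is positive, it is asymptotically normal by Theorem~\ref{thm:clt}. Otherwise it tends to zero in $L^2$, by the covariance formula of that theorem. The Cram\'er--Wold device completes the proof of iii).

For ii), take $\mu=\mu_k$ and $J=\{k\}$. The disc is invariant under complex conjugation and $B$ is real, so the unique eigenvalue in the disc is real. With high probability,
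$$|\lambda_k-\mu_k-\Xi^{\mu_k}_{kk}|\le n^{-2/3}.$$
By Remark~\ref{rem:lower}, $\sigma_k^2\ge2/n$. Hence $n^{-2/3}/\sigma_k\to0$, and Theorem~\ref{thm:clt} gives $\Xi^{\mu_k}_{kk}/\sigma_k\distto\cN(0,1)$.
\end{proof}

\subsection{Application}

In this subsection $\lambda_1,\lambda_2,\dots$ are the eigenvalues of $B$ in order of decreasing modulus, and $\alpha>1$ is fixed. For the Erd\H os--R\'enyi graph we have $r=1$, $\mu_1=\alpha$ and $\varphi_1=\one/\sqrt n$. Theorem~\ref{thm:main} and \eqref{eq:sigma} give the following.

\begin{corollary}
For the Erd\H os--R\'enyi graph with edge probability $\alpha/n$,
$$\sqrt n\,(\lambda_1-\alpha)\distto\cN\Big(0,\frac{2\alpha^2}{\alpha-1}\Big),$$
and there is $c=c(\alpha)>0$ such that $|\lambda_2|\le(1+2n^{-c})\sqrt\alpha$ with high probability.
\end{corollary}

In the symmetric block model with two communities, the vertices receive independent uniform labels $g_u\in\{-1,1\}$. Given the labels, edges are present independently with probabilities
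$$P_{uv}=\frac{\alpha+\beta g_ug_v}{n},\qquad|\beta|<\alpha .$$
The Kesten--Stigum threshold is $\beta^2=\alpha$.

\begin{corollary}\label{cor:sbm}
There is $c=c(\alpha)>0$ such that the following hold.
\begin{enumerate}[i)]
\item If $\beta$ is fixed and $\beta^2>\alpha$, then $\sqrt n\,(\lambda_1-\alpha,\ \lambda_2-\beta)$ converges in distribution to a centered Gaussian vector with covariance matrix
$$2\begin{pmatrix}\dfrac{\alpha^2}{\alpha-1}&\dfrac{\alpha\beta}{\alpha-1}\\[2ex]\dfrac{\alpha\beta}{\alpha-1}&\dfrac{\alpha\beta^2}{\beta^2-\alpha}\end{pmatrix}.$$
\item If $\beta=\beta_n$ satisfies $\beta_n^2=\alpha(1+\delta_n)$, with $\delta_n\to0$ and $\delta_n\ge5n^{-c}$, then
$$\sqrt{n\delta_n}\,(\lambda_2-\beta_n)\distto\cN(0,2\alpha).$$
\item If $\beta^2\le\alpha$, then $|\lambda_2|\le(1+2n^{-c})\sqrt\alpha$ with high probability.
\end{enumerate}
\end{corollary}

\begin{proof}
With high probability, $\bar g=n^{-1}\sum_ug_u$ satisfies $|\bar g|\le n^{-9/20}$. It is therefore enough to consider deterministic sequences of labels with this property. The range of $P=(\alpha\one\one^\top+\beta gg^\top)/n$ lies in the plane with orthonormal basis
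$$\frac{\one}{\sqrt n},\qquad\frac{g-\bar g\one}{\sqrt{n(1-\bar g^2)}} .$$
In this basis, $P$ has diagonal entries $\alpha+O(\bar g^2)$ and $\beta+O(\bar g^2)$, and off-diagonal entries $O(|\bar g|)$. In all three cases $\alpha-|\beta|$ is bounded away from zero. So, with constants that depend on this gap,
$$\mu_1=\alpha+O(n^{-9/10}),\qquad\mu_2=\beta+O(n^{-9/10}),$$
and $\sqrt n\,\varphi_1=\one+O(|\bar g|)$, $\sqrt n\,\varphi_2=g+O(|\bar g|)$ entrywise. Thus (P1)--(P3) hold with $r=2$, $K=2\alpha$ and $\rho_0=(1+\alpha)/2$.

Theorem~\ref{thm:main} i) with $R=(1+3\eps/2)\sqrt\rho$ gives iii). In the other two cases it identifies $\lambda_1$ and $\lambda_2$ as the two outliers. Up to errors $O(|\bar g|)$ in Euclidean norm,
$$\sqrt n\,\varphi_1^2=\varphi_1,\qquad\sqrt n\,\varphi_2^2=\varphi_1,\qquad\sqrt n\,\varphi_1\varphi_2=\varphi_2 .$$
Substituting in \eqref{eq:gamma} gives the covariance matrix in i), and Theorem~\ref{thm:main} iii) gives the convergence. In case ii), we have $|\mu_2|\ge(1+2\eps)\sqrt\rho$ for large $n$, and $\|P(\mu_2^2I-P)^{-1}\|=O(1/\delta_n)$. Hence
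$$n\sigma_2^2=(1+o(1))\frac{2\mu_2^2\rho}{\mu_2^2-\rho}=(1+o(1))\frac{2\alpha}{\delta_n},$$
and Theorem~\ref{thm:main} ii) applies.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:sbm} i), $(\lambda_1,\lambda_2)$ is a $\sqrt n$-consistent estimator of $(\alpha,\beta)$ for all $\sqrt\alpha<|\beta|<\alpha$. Substituting it in the covariance matrix gives asymptotically valid confidence regions. The rate is optimal. Indeed, even when the labels are observed, the Kullback--Leibler divergence between the models with parameters $\beta$ and $\beta+h/\sqrt n$ is $O(h^2)$. We do not claim that the asymptotic variance is optimal.
\end{remark}

\begin{remark}
We have not optimized $c$. In Corollary~\ref{cor:sbm} ii), the standard deviation $(n\delta_n)^{-1/2}$ becomes comparable to the distance $\delta_n$ from the bulk when $\delta_n$ is of order $n^{-1/3}$. This suggests that every $c<1/3$ is admissible, which we do not prove.
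\end{remark}

\end{document}
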